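\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Of}{\Omega_\eps^f}
\newcommand{\ox}{\bar x}
\newcommand{\oy}{\bar y}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\per}{\mathrm{per}}
\newcommand{\toa}{\overset{2\alpha}{\rightharpoonup}}
\newcommand{\stoa}{\overset{2\alpha}{\rightarrow}}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the homogenized limits for Stokes flow\\ and transport in thin perforated layers}
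\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Stokes flow, and the transport of a substance by this flow, in an $\eps$-periodic perforated layer with thickness of order $\eps^\alpha$, $0<\alpha<1$. Gahn and Revnic derived a Darcy law containing only the vertical derivative of the pressure, and effective transport equations for slow and for fast horizontal diffusion. We give a shorter proof of their three theorems. The pressure is bounded by summing differences of cell means along vertical columns. For the transport problem we pass to the limit in the equations for the concentration and for its square, and a comparison principle then gives strong convergence. The proof needs no restriction or extension operator and no estimate for horizontal shifts of the concentration. It also gives the correct limit for pores with disconnected horizontal sections, where the original statement on fast diffusion has to be modified.
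\end{abstract}

\noindent\textbf{Keywords:} Homogenization, dimension reduction, Darcy law, two-scale convergence, advection-diffusion equation

\section{Introduction}

Filters and membranes are often thin porous layers whose pores are much smaller than their thickness. An effective model for such a layer requires homogenization and dimension reduction at the same time. Gahn and Revnic \cite{GR} carried this out for pore size $\eps$ and thickness of order $\eps^\alpha$. They treated the Stokes equations with prescribed pressure on the top and bottom, and an advection-diffusion equation driven by the Stokes velocity, with two scalings of the diffusion. Their proof is the only one known to us, and the purpose of this paper is to simplify it.

The limits are taken in the two-scale sense \cite{Ng,Al92}, in the version for thin layers from \cite{BHVZ}. We express this convergence through periodic unfolding \cite{CDG}, which turns it into ordinary weak convergence in a fixed $L^2$-space.

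For the fluid problem the main difficulty is the pressure estimate. The classical tool is the restriction operator of Tartar \cite{Ta} and Allaire \cite{Al89}; see \cite{FG} for a local version in thin layers. In \cite{GR} it is combined with a Bogovskii operator for the unperforated layer. We use neither. The equation controls the oscillation of the pressure in each cell and the jump of its mean between neighbouring cells. Lozinski \cite{Lo} recently used these two quantities to estimate the pressure in a fixed perforated domain with no-slip boundary. In our setting only vertical jumps are needed, and they can simply be summed, starting from the open bottom of the layer.

For the transport problem the main difficulty is the strong convergence of the concentration $c_\eps$. In \cite{GR} it is proved before the limit is taken, by a Kolmogorov--Simon argument. This requires an extension operator and a localized energy estimate for horizontal shifts of $c_\eps$. We reverse the order. The velocity is equicontinuous in the horizontal variables and $c_\eps$ in all the others, which is enough to pass to the limit in their product. The same holds for $c_\eps^2$. If $c_0$ and $q$ are the weak limits of $c_\eps$ and $c_\eps^2$, then $q-c_0^2$ turns out to be a subsolution of the limit problem with zero data. Hence $q\le c_0^2$, which is strong convergence. Both scalings are treated at once.

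These ideas have antecedents. Obtaining strong convergence from the equation for the square goes back to DiPerna and Lions \cite{DL}. Our product lemma is a variant of \cite[Lemma 5.1]{Li}; see also \cite{Mo}. The estimate for time shifts is of the type used in \cite{AL} and \cite{GR}. The cut-off argument for shifts of the velocity is taken from \cite{GR}. We prove all of these steps below and use no result of \cite{GR}.

Section \ref{sec:main} states the models and the results, and Remark \ref{rem:diff} lists two corrections to the statements in \cite{GR}. Section \ref{sec:ts} contains the two-scale tools. Sections \ref{sec:fluid} and \ref{sec:transport} treat the fluid and the transport problem, each in the order: estimates, compactness, limit model.

\subsection{Notations}

We put
\[
h=\eps^\alpha,\qquad \delta=\eps/h=\eps^{1-\alpha}.
\]
Both tend to zero. We write $x=(\ox,x_n)$ and $y=(\oy,y_n)$, and regard $\nabla_{\ox}$ and $\nabla_{\oy}$ as vectors in $\R^n$ with last component zero. Components of vector fields carry upper indices. Constants $C$ do not depend on $\eps$. The norm of a difference of translates is taken over the set where both are defined.

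The cell $Y=(0,1)^n$ has a fluid part $Y_f$ and a solid part $Y_s$. The periodic fluid set is $E=\operatorname{int}\bigcup_{k\in\Z^n}(\overline{Y_f}+k)$. Further, $\Omega=\Sigma\times(-1,1)$ is the rescaled layer, $S^\pm=\Sigma\times\{\pm1\}$ and $Q=(0,T)\times\Omega$. The fluid part of the thin layer is $\Of$; see Section \ref{sec:domain}. On $\Of$ we use the measure $\mathrm d\mu=h^{-1}\mathrm dx$. The norms of $L^2(\mathrm d\mu)$ and $L^2(\mathrm d\mu\,\mathrm dt)$ are $\|\cdot\|_\eps$ and $\|\cdot\|_{\eps,T}$. The cell spaces are
\begin{align*}
X&=H^1_\per(Y_f)=\{\chi\in H^1_{\rm loc}(E):\ \chi\text{ is $\Z^n$-periodic},\ \chi|_{Y_f}\in H^1(Y_f)\},\\
X_0&=\{\chi\in X:\ \nabla_{\oy}\chi=0\},\\
\W&=\{w\in H^1_\per(Y)^n:\ \nabla\cdot w=0,\ w=0\text{ in }Y_s\}.
\end{align*}
By the Poincar\'e inequality, $\nabla X$ and $\nabla X_0$ are closed in $L^2(Y_f)^n$. Integration by parts gives $\W\perp\nabla X$.

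Besides standard facts on Sobolev spaces, we use one classical result, and only on the fixed Lipschitz domain $Y_f$ \cite[Chapter I, \S2]{GiRa}. Every $\pi\in L^2(Y_f)$ with mean zero is the divergence of a field in $H^1_0(Y_f)^n$ and satisfies the Ne\v{c}as inequality
\begin{equation}\label{eq:necas}
\|\pi\|_{L^2(Y_f)}\le C\|\nabla\pi\|_{H^{-1}(Y_f)}.
\end{equation}

\section{The microscopic models and main results}\label{sec:main}

The assumptions on the data are listed at the beginning of Sections \ref{sec:fluid} and \ref{sec:transport}. Weak and strong two-scale convergence, written $\toa$ and $\stoa$, are defined in Section \ref{sec:ts}. For fixed $\eps$ both microscopic problems have unique weak solutions by standard theory.

\subsection{The fluid problem}

Let $S_\eps^\pm$ be the top and bottom of $\Of$, let $\partial_D\Of$ be its lateral boundary, and let $\Gamma_\eps$ be the pore walls. The velocity and the pressure solve
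\begin{equation}\label{eq:stokes}
\begin{aligned}
-\Delta u_\eps+\nabla p_\eps=f_\eps,\qquad \nabla\cdot u_\eps&=0&&\text{in }\Of,\\
u_\eps&=0&&\text{on }\Gamma_\eps\cup\partial_D\Of,\\
(-\nabla u_\eps+p_\eps I)\nu&=p_\eps^b\nu&&\text{on }S_\eps^\pm.
\end{aligned}
\end{equation}
The cell solutions $w_i\in\W$ and the permeability $K$ are defined by
\begin{equation}\label{eq:cell}
\int_{Y_f}\nabla w_i:\nabla w=\int_{Y_f}w^i\quad\text{for all }w\in\W,\qquad K_{ij}=\int_{Y_f}\nabla w_i:\nabla w_j .
\end{equation}

\begin{theorem}\label{thm:darcy}
Assume \ref{S1} and \ref{S2}. Then $\eps^{-2}u_\eps\toa u_0\in L^2(\Omega;\W)$ and $\eps^{-\alpha}p_\eps\toa p_0\in L^2(\Sigma;H^1(-1,1))$, where
\begin{equation}\label{eq:u0}
u_0=\sum_{i=1}^nf_0^iw_i-\partial_np_0\,w_n,\qquad \bar u:=\int_{Y_f}u_0\dd y=K(f_0-e_n\partial_np_0),
\end{equation}
and $p_0$ is the unique weak solution of
\begin{equation}\label{eq:darcy}
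\partial_n\big[K(f_0-e_n\partial_np_0)\big]^n=0\ \text{ in }\Omega,\qquad p_0=p_0^b\ \text{ on }S^\pm.
\end{equation}
\end{theorem}

\subsection{The transport problem}

Now $n\le4$, and the data in \eqref{eq:stokes} may depend on time. The concentration solves
\begin{equation}\label{eq:transport}
\begin{aligned}
h^{-1}\partial_tc_\eps-\nabla\cdot(D_\eps\nabla c_\eps-\eps^{-2}u_\eps c_\eps)&=h^{-1}g_\eps&&\text{in }(0,T)\times\Of,\\
(D_\eps\nabla c_\eps-\eps^{-2}u_\eps c_\eps)\cdot\nu&=0&&\text{on }(0,T)\times\Gamma_\eps,\\
c_\eps&=c_\eps^b&&\text{on }(0,T)\times S_\eps^\pm,
\end{aligned}
\end{equation}
with $c_\eps(0)=0$. For a constant $D>0$ there are two cases:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $D_\eps=hDI$, with zero flux through $\partial_D\Of$. We put $\nabla_\eps=h\nabla$.
\item\label{D2} $D_\eps=D\operatorname{diag}(h^{-1},\dots,h^{-1},h)$, with $c_\eps$ $\Sigma$-periodic. We put $\nabla_\eps=\nabla_{\ox}+he_n\partial_n$.
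\end{enumerate}
In both cases $hD_\eps\nabla v\cdot\nabla\psi=D\nabla_\eps v\cdot\nabla_\eps\psi$ and $|h\nabla v|\le|\nabla_\eps v|$.

The corrector gradients form the closed subspace
\[
G=\nabla X\quad\text{in case \ref{D1}},\qquad G=\overline{\nabla_{\oy}X}\oplus\nabla X_0\quad\text{in case \ref{D2}}
\]
of $L^2(Y_f)^n$. Let $\sigma_i$ be the orthogonal projection of $e_i$ onto $G^\perp$, except that in case \ref{D1} we put $\sigma_i=0$ for $i<n$. The effective diffusion matrix is
\begin{equation}\label{eq:Dstar}
D^*_{ij}=D\int_{Y_f}\sigma_i\cdot\sigma_j .
\end{equation}
In case \ref{D1}, $\sigma_n=e_n+\nabla\chi_n$, where $\chi_n$ solves the usual Neumann cell problem. In case \ref{D2}, $\sigma_1,\dots,\sigma_{n-1}$ are horizontal and $\sigma_n$ is vertical. So $D^*$ is block diagonal in both cases, and $D^*_{nn}>0$ by Lemma \ref{lem:wstar} below.

Let $\V=\{v\in L^2(\Omega):D^*\nabla v\in L^2(\Omega)^n\}$, with horizontal derivatives taken in the sense of $\Sigma$-periodic distributions. For $v\in\V$, the symbol $\nabla v$ means the gradient along the range of $D^*$. Let $\V_0$ consist of the $v\in\V$ with zero trace on $S^\pm$. In case \ref{D1}, $\V=L^2(\Sigma;H^1(-1,1))$. If $D^*$ is positive definite, $\V$ is the space $H^1_\#(\Omega)$ of $\Sigma$-periodic $H^1$-functions.

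With $\bar g_0=\int_{Y_f}g_0\dd y$, the limit problem is
\begin{equation}\label{eq:macro}
|Y_f|\,\partial_tc_0-\nabla\cdot(D^*\nabla c_0-c_0\bar u^ne_n)=\bar g_0\ \text{ in }Q,\qquad c_0=c_0^b\ \text{ on }S^\pm,\qquad c_0(0)=0 .
\end{equation}
Let $\cD$ be the space of smooth $\Sigma$-periodic functions $\phi(t,x)$ that vanish near $t=T$ and near $S^\pm$, and put
\[
\cL(v,\phi)=\int_Q\big(-|Y_f|\,v\,\partial_t\phi+D^*\nabla v\cdot\nabla\phi-\bar u^nv\,\partial_n\phi\big).
\]
A \emph{weak solution} of \eqref{eq:macro} is a function $c_0\in c_0^b+L^2(0,T;\V_0)$ with $\cL(c_0,\phi)=\int_Q\bar g_0\phi$ for all $\phi\in\cD$. The solution we obtain is bounded, so it also satisfies $\partial_tc_0\in L^2(0,T;\V_0')$ and $c_0(0)=0$.

\begin{theorem}\label{thm:fast}
Assume \ref{S1}, \ref{S2} and \ref{T1}--\ref{T3}. In case \ref{D2}, $c_\eps\stoa c_0\in L^2(0,T;\V)$, and $c_0$ is the unique weak solution of \eqref{eq:macro}. If one horizontal section $E\cap\{y_n=s\}$ is connected, then $D^*$ is positive definite and $c_0\in L^2(0,T;H^1_\#(\Omega))$.
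\end{theorem}

\begin{theorem}\label{thm:slow}
Assume \ref{S1}, \ref{S2} and \ref{T1}--\ref{T3}. In case \ref{D1}, $c_\eps\stoa c_0$ with $c_0,\partial_nc_0\in L^2(Q)$, and $c_0$ is the unique weak solution of \eqref{eq:macro}. Here the equation reads
\[
|Y_f|\,\partial_tc_0-\partial_n(D^*_{nn}\partial_nc_0-c_0\bar u^n)=\bar g_0 .
\]
\end{theorem}

\begin{remark}\label{rem:diff}
These are Theorems 2.1--2.3 of \cite{GR}, with two corrections.
\begin{enumerate}[label=(\roman*)]
\item The factor $|Y_f|$ occurs in the derivation in \cite{GR} but is missing from the limit equations stated there.
\item In case \ref{D2}, \cite{GR} identifies $X_0$ with $H^1_\per(0,1)$ and asserts $H^1$-regularity of $c_0$ for every geometry. Both claims hold if almost all horizontal sections of $E$ are connected, and then \eqref{eq:Dstar} is the matrix of \cite{GR}. In general both can fail; see Section \ref{sec:sections}.
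\end{enumerate}
\end{remark}

\subsection{The microscopic domain}\label{sec:domain}

Let $n\ge3$, let $\Sigma\subset\R^{n-1}$ be an open box with integer vertices, and let $\eps^{-1}$ and $\delta^{-1}$ be integers. The cell $Y$ is the union of two disjoint, nonempty, connected Lipschitz domains $Y_f$, $Y_s$ and their interface. We put
\[
\Omega_\eps=\Sigma\times(-h,h),\qquad \Of=\Omega_\eps\cap\eps E,\qquad\Gamma_\eps=\Omega_\eps\cap\partial\Of .
\]
As in \cite{GR}, we assume that $\Of$ is a connected Lipschitz domain.

Being open and connected, $\Of$ meets the plane $x_n=0$. Hence $E$ contains a ball $B\subset(0,1)^{n-1}\times(-1,1)$ centred on $\{y_n=0\}$. It joins $Y_f$ to $Y_f-e_n$. We fix a field
\begin{equation}\label{eq:theta}
\theta\in C_c^\infty(B)^n\qquad\text{with}\qquad\int_{\{y_n=0\}}\theta^n\dd\oy=1 .
\end{equation}

\begin{lemma}\label{lem:wstar}
There is $w_*\in\W$ with $\int_{Y_f}w_*^n=1$. Consequently $K_{nn}>0$ and $D^*_{nn}>0$.
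\end{lemma}

\begin{proof}
The divergence of $\sum_{k\in\Z^n}\theta(\cdot-k)$ has mean zero on $Y_f$. Subtract a field in $H^1_0(Y_f)^n$ with the same divergence, extended by zero and periodically. The result $w_*$ lies in $\W$, and
\[
\int_Yw_*^n=\int_Y\nabla\cdot(y_nw_*)=\int_{\{y_n=1\}}w_*^n=1 .
\]
Since $\int\nabla w_n:\nabla w_*=1$, we have $w_n\ne0$. Since $\sigma_n\in e_n+\nabla X$, we have $\int\sigma_n\cdot w_*=1$ and so $\sigma_n\neq0$.
\end{proof}

\section{Two-scale convergence in thin layers}\label{sec:ts}

\begin{definition}
Let $\|v_\eps\|_\eps\le C$. We write $v_\eps\toa v_0\in L^2(\Omega\times Y_f)$ if
\[
\int v_\eps(x)\,\phi\Big(\ox,\frac{x_n}h,\frac x\eps\Big)\dd\mu\to\int_\Omega\int_{Y_f}v_0\phi\qquad\text{for all }\phi\in L^2(\Omega;C_\per(Y)).
\]
We write $v_\eps\stoa v_0$ if, in addition, $\|v_\eps\|_\eps\to\|v_0\|_{L^2(\Omega\times Y_f)}$. For time-dependent functions, $\Omega$ is replaced by $Q$.
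\end{definition}

Limits are thus taken on the fluid part. Extending $v_\eps$ by zero corresponds to extending $v_0$ by zero to $\Omega\times Y$.

For $x\in\Omega$ let $k(x)\in\Z^n$ be the integer part of $(\ox/\eps,x_n/\delta)$, and define the unfolding
\[
\T v(x,y)=v\big(\eps(k(x)+y)\big).
\]
Then
\[
\int_\Omega\int_{Y_f}\T v=\int v\dd\mu,\qquad \T(vw)=\T v\,\T w,\qquad\nabla_y\T v=\T(\eps\nabla v).
\]
The unfolding of $\phi(\ox,x_n/h,x/\eps)$ tends to $\phi$ uniformly if $\phi$ is uniformly continuous, and in $L^2$ in general, by density. Therefore $\toa$ and $\stoa$ are weak and strong $L^2$-convergence of $\T v_\eps$. In particular, bounded sequences have two-scale convergent subsequences.

For smooth $\phi$ on $\overline\Omega$ we write $\phi^\eps(x)=\phi(\ox,x_n/h)$. Then $\T\phi^\eps\to\phi$ and $\T(h\nabla\phi^\eps)\to\partial_n\phi\,e_n$ uniformly. The rest of this section is needed only for the transport problem.

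\begin{definition}
For $l\in\Z^{n-1}\times\{0\}$ put $\Delta_la=a(\cdot+\eps l)-a$. A sequence with $\|a_\eps\|_{\eps,T}\le C$ is \emph{horizontally equicontinuous} if, for every compact $\Sigma'\subset\Sigma$,
\[
\lim_{r\to0}\ \limsup_{\eps\to0}\ \sup_{|\eps l|\le r}\|1_{\Sigma'}(\ox)\,\Delta_la_\eps\|_{\eps,T}=0 .
\]
A sequence $v_\eps\in L^2(0,T;H^1(\Of))$, $\Sigma$-periodic in case \ref{D2}, is \emph{regular} if
\[
|v_\eps|\le C,\qquad\|\nabla_\eps v_\eps\|_{\eps,T}\le C,\qquad\|v_\eps(\cdot+\tau,\cdot)-v_\eps\|_{\eps,T}\le C\sqrt\tau\quad(0<\tau<T).
\]
\end{definition}

Sums and products of regular sequences are regular.

\begin{lemma}\label{lem:vertical}
Let $v_\eps$ be regular and let $m_\eps(t,x)$ be the mean of $\T v_\eps$ over $Y_f$. Then
\[
\|\T v_\eps-m_\eps\|_{L^2}\le C\delta,\qquad\|m_\eps(\cdot,\cdot+se_n)-m_\eps\|_{L^2}\le C(|s|+\delta).
\]
In particular, two-scale limits of regular sequences do not depend on $y$.
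\end{lemma}

\begin{proof}
We have $\|\nabla_y\T v_\eps\|_{L^2}=\delta\|h\nabla v_\eps\|_{\eps,T}\le C\delta$. The Poincar\'e inequality on $Y_f$ gives the first estimate. The Poincar\'e inequalities on the overlapping sets $Y_f$, $B$ and $Y_f-e_n$ give the second for $s=\delta$. A general shift moves each point by $j$ or $j+1$ cells, where $j=\lfloor s/\delta\rfloor$, and the triangle inequality applies.
\end{proof}

\begin{lemma}[Products]\label{lem:product}
Let $a_\eps\toa a_0$ be horizontally equicontinuous and let $v_\eps\toa v_0$ be regular. Then $a_\eps v_\eps\toa a_0v_0$.
\end{lemma}

\begin{proof}
The products are bounded in $L^2$, so it suffices to test their unfoldings with $\phi\in C_c^\infty(Q\times Y_f)$. Put $A_\eps=\phi\,\T a_\eps$. Let $H_r$ be mollification in $\ox$ and $M_r$ mollification in $(t,x_n,y)$, with even kernels of small radius $r$. Then
\[
\int A_\eps\T v_\eps-\int(M_rH_rA_\eps)\T v_\eps=\int(A_\eps-H_rA_\eps)\T v_\eps+\int(H_rA_\eps)(\T v_\eps-M_r\T v_\eps).
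\]
At each point, the translate of $\T a_\eps$ by a horizontal vector $s$ equals $\T(a_\eps(\cdot+\eps l))$ for one of at most $2^{n-1}$ lattice vectors $l$ adjacent to $s/\eps$. By horizontal equicontinuity, the first term on the right therefore vanishes when $\eps\to0$ and then $r\to0$. So does the second, by Lemma \ref{lem:vertical} and the bound on time shifts.

For fixed $r$, the operator $M_rH_r$ is convolution with a smooth kernel in all variables. Hence $M_rH_rA_\eps\to M_rH_r(\phi a_0)$ strongly in $L^2$, and the second integral on the left tends to $\int M_rH_r(\phi a_0)\,v_0$. Now let $r\to0$.
\end{proof}

\begin{lemma}[Gradients]\label{lem:gradient}
Let $v_\eps$ be regular, $v_\eps\toa v_0$ and $\nabla_\eps v_\eps\toa\xi$. Then $v_0\in L^2(0,T;\V)$ and, almost everywhere in $Q$,
\begin{equation}\label{eq:flux}
D\int_{Y_f}\xi\cdot\sigma_i=(D^*\nabla v_0)^i\quad(1\le i\le n),\qquad D\int_{Y_f}|\xi|^2\ge D^*\nabla v_0\cdot\nabla v_0 .
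\end{equation}
If $v_\eps=0$ on $S_\eps^\pm$, then $v_0\in L^2(0,T;\V_0)$.
\end{lemma}

\begin{proof}
Let $\sigma\in L^2(Y_f)^n$ be orthogonal to $\nabla X$, and extend it periodically. If $\psi\in H^1(\Of)$ is $\Sigma$-periodic and vanishes on $S_\eps^\pm$, then the sum of $\psi(\eps(k+y))$ over all cells of the layer belongs to $X$. Hence $\int\sigma(x/\eps)\cdot\nabla\psi\dd\mu=0$. For $\psi=v_\eps\phi^\eps$ this gives
\begin{equation}\label{eq:sol}
\iint(\phi^\eps\nabla v_\eps+v_\eps\nabla\phi^\eps)\cdot\sigma(x/\eps)\dd\mu\dd t=0 .
\end{equation}

Take $\phi\in C_c^\infty(Q)$ and multiply \eqref{eq:sol} by $h$. The limit $\zeta$ of $h\nabla v_\eps$ is $\xi$ in case \ref{D1} and $\xi^ne_n$ in case \ref{D2}. We obtain
\[
\int_Q\phi\int_{Y_f}\zeta\cdot\sigma=-\Big(\int_{Y_f}\sigma^n\Big)\int_Qv_0\,\partial_n\phi .
\]
The choice $\sigma=w_*$ shows that $\partial_nv_0\in L^2(Q)$. If $v_\eps=0$ on $S_\eps^\pm$, then $\phi$ need not vanish on $S^\pm$, and the same identity gives $v_0=0$ there. Since $\sigma$ is arbitrary and $\nabla X$ is closed, $\zeta-\partial_nv_0\,e_n\in\nabla X$ almost everywhere. In case \ref{D2} this field is vertical, so it lies in $\nabla X_0$. In both cases it lies in $G$, and $\xi\cdot\sigma_n=\zeta\cdot\sigma_n$. This proves the identity in \eqref{eq:flux} for $i=n$.

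For $i<n$ only case \ref{D2} needs a proof. There $\sigma_i$ is horizontal and orthogonal to $\nabla_{\oy}X$, hence to $\nabla X$. We can therefore pass to the limit in \eqref{eq:sol} with $\sigma=\sigma_i$ and $\phi\in\cD$, without the factor $h$. Since $D\int_{Y_f}\sigma_i=D^*e_i$, the result is the required identity in the sense of periodic distributions. Thus $v_0\in L^2(0,T;\V)$.

Finally, these identities say that $\sum_i\partial_iv_0\,\sigma_i$ is the orthogonal projection of $\xi$ onto the span of the $\sigma_i$. This gives the inequality.
\end{proof}

\section{The fluid problem}\label{sec:fluid}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\|f_\eps\|_\eps\le C$ and $f_\eps\toa f_0\in L^2(\Omega)^n$.
\item\label{S2} $\|h^{-1}p_\eps^b\|_\eps+\|\nabla p_\eps^b\|_\eps\le C$. Moreover $h^{-1}p_\eps^b\toa p_0^b\in L^2(\Sigma;H^1(-1,1))$ and $\nabla p_\eps^b\toa\partial_np_0^b\,e_n+\nabla_yp_1^b$ with $p_1^b\in L^2(\Omega;X)$.
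\end{enumerate}
These are the assumptions of \cite{GR}, where the convergence of $f_\eps$ is used without being listed. We put
\[
U=\eps^{-2}u_\eps,\qquad P=h^{-1}(p_\eps-p_\eps^b),\qquad F=f_\eps-\nabla p_\eps^b,
\]
and extend $U$ by zero to $\Omega_\eps$. The weak form of \eqref{eq:stokes} is $\nabla\cdot U=0$ together with
\begin{equation}\label{eq:W}
\int\big(\eps^2\nabla U:\nabla\varphi-hP\,\nabla\cdot\varphi-F\cdot\varphi\big)\dd\mu=0
\end{equation}
for all $\varphi\in H^1(\Of)^n$ vanishing on $\Gamma_\eps\cup\partial_D\Of$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:stokes}
We have $\|U\|_\eps+\eps\|\nabla U\|_\eps+\|P\|_\eps\le C\|F\|_\eps$. Moreover, $\T P$ differs from its mean over $Y_f$ by at most $C\delta\|F\|_\eps$ in $L^2(\Omega\times Y_f)$.
\end{proposition}

\begin{proof}
Since $U$ vanishes in the solid, the Poincar\'e inequality on each cell gives $\|U\|_\eps\le C\eps\|\nabla U\|_\eps$. Testing \eqref{eq:W} with $U$ yields the velocity bounds.

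For a cell $k$ of the layer write $U_k(y)=U(\eps(k+y))$, and define $P_k$ and $F_k$ likewise. Let $m_k$ be the mean of $P_k$ over $Y_f$, and put $r_k=\|\nabla U_k\|_{L^2(Y_f)}+\|F_k\|_{L^2(Y_f)}$. In the variable $y$, the contribution of this cell to \eqref{eq:W} is $\eps^nh^{-1}$ times
\[
\int_{Y_f}\big(\nabla U_k:\nabla\varphi-\delta^{-1}P_k\nabla\cdot\varphi-F_k\cdot\varphi\big)\dd y .
\]
Test functions in $H^1_0(Y_f)^n$ and \eqref{eq:necas} give
\begin{equation}\label{eq:osc}
\|P_k-m_k\|_{L^2(Y_f)}\le C\delta r_k .
\end{equation}
Next, test with $\theta(x/\eps-k)$. By \eqref{eq:theta}, $\nabla\cdot\theta$ has integral $-1$ over the upper half of $B$ and $+1$ over the lower half. With \eqref{eq:osc} we get
\[
|m_k-m_{k-e_n}|\le C\delta(r_k+r_{k-e_n}).
\]
Test functions need not vanish on $S_\eps^-$, so this also holds for a bottom cell, with $m_{k-e_n}=r_{k-e_n}=0$. A vertical column contains $2/\delta$ cells. Summing from the bottom, with $j$ running through the column of $k$, we find
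\[
|m_k|^2\le C\delta^2\Big(\sum_jr_j\Big)^2\le C\delta\sum_jr_j^2,\qquad\text{hence}\qquad\sum_j|m_j|^2\le C\sum_jr_j^2 .
\]
Now sum over all columns, and use \eqref{eq:osc} and $\eps^nh^{-1}\sum_kr_k^2\le C\|F\|_\eps^2$.
\end{proof}

\subsection{Compactness and derivation of the macroscopic model}

\begin{proof}[Proof of Theorem \ref{thm:darcy}]
By Proposition \ref{prop:stokes}, along a subsequence $\T U\rightharpoonup u_0$ in $L^2(\Omega;H^1(Y))^n$ and $P\toa P_0\in L^2(\Omega)$. The conditions $\nabla_y\cdot\T U=0$ and $\T U=0$ in $Y_s$ pass to the limit. For $\Phi\in C_c^\infty(\Omega;C^\infty_\per(Y))$, the function $\eps\partial_j\big(U\,\Phi(\ox,x_n/h,x/\eps)\big)$ has integral zero over $\Omega_\eps$. In the limit, $\int_\Omega\int_Y\partial_{y_j}(u_0\Phi)=0$, so the traces of $u_0$ on opposite faces of $Y$ agree. Thus $u_0\in L^2(\Omega;\W)$.

Test \eqref{eq:W} with $\varphi=\eta^\eps w(x/\eps)$, where $w\in\W$ and $\eta\in C^\infty(\overline\Omega)$ vanishes near the lateral boundary. Then $\T(\eps\nabla\varphi)\to\eta\nabla w$ and $\T(h\nabla\cdot\varphi)\to\partial_n\eta\,w^n$ in $L^2$. With $\bar w=\int_{Y_f}w$ and $w\perp\nabla_yp_1^b$ we obtain
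\[
\int_\Omega\eta\Big(\int_{Y_f}\nabla_yu_0:\nabla w\dd y-(f_0-e_n\partial_np_0^b)\cdot\bar w\Big)=\bar w^n\int_\Omega P_0\,\partial_n\eta .
\]
Since $\eta$ is arbitrary on $S^\pm$, the choice $w=w_*$ gives $P_0\in L^2(\Sigma;H^1_0(-1,1))$. Put $p_0=P_0+p_0^b$, which is the limit of $h^{-1}p_\eps$. Integration by parts gives, for almost every $x$,
\[
\int_{Y_f}\nabla_yu_0:\nabla w\dd y=(f_0-e_n\partial_np_0)\cdot\bar w\qquad\text{for all }w\in\W .
\]
By \eqref{eq:cell}, this is \eqref{eq:u0}. For $\eta\in C_c^\infty(\Omega)$, the identity $\int U\cdot h\nabla\eta^\eps\dd\mu=0$ gives $\partial_n\bar u^n=0$ in the limit. This proves \eqref{eq:darcy}.

Since $K_{nn}>0$, the difference of two solutions of \eqref{eq:darcy} is affine in $x_n$ and vanishes at $x_n=\pm1$. So the solution is unique, and the whole sequence converges.
\end{proof}

\section{The transport problem}\label{sec:transport}

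From now on the bounds in \ref{S1} and \ref{S2} hold uniformly in $t$, and the convergences hold on $Q\times Y_f$. Section \ref{sec:fluid} applies with $t$ as a parameter. In particular, $\bar u^n\in L^2(Q)$ does not depend on $x_n$.

\medskip
\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $|g_\eps|\le C$ and $g_\eps\toa g_0$.
\item\label{T2} $|c_\eps^b|\le C$, $\|\partial_tc_\eps^b\|_{\eps,T}+\|\nabla_\eps c_\eps^b\|_{\eps,T}\le C$, $c_\eps^b(0)=0$ and $c_\eps^b\toa c_0^b$. In case \ref{D2}, $c_\eps^b$ is $\Sigma$-periodic.
\item\label{T3} $F$, $g_\eps$ and $c_\eps^b$ are horizontally equicontinuous.
\end{enumerate}
Each follows from the assumption with the same label in \cite{GR}. We need no condition on shifts of the derivatives of $c_\eps^b$ or $g_\eps$.

Let $V_\eps$ consist of the $\psi\in H^1(\Of)$ that vanish on $S_\eps^\pm$ and, in case \ref{D2}, are $\Sigma$-periodic. Its norm is $\|\psi\|_\eps+\|\nabla_\eps\psi\|_\eps$. A weak solution of \eqref{eq:transport} satisfies $c_\eps-c_\eps^b\in L^2(0,T;V_\eps)$, $\partial_tc_\eps\in L^2(0,T;V_\eps')$, $c_\eps(0)=0$ and
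\begin{equation}\label{eq:T}
\langle\partial_tc_\eps,\psi\rangle+\int\big(D\nabla_\eps c_\eps\cdot\nabla_\eps\psi-c_\eps U\cdot h\nabla\psi\big)\dd\mu=\int g_\eps\psi\dd\mu\qquad(\psi\in V_\eps),
\end{equation}
where the pairing extends the scalar product of $L^2(\mathrm d\mu)$. Since $n\le4$, we have $U\in L^4$, and the divergence theorem gives
\begin{equation}\label{eq:drift}
\int U\cdot\nabla\psi\dd\mu=0\qquad\text{for all }\psi\in W^{1,4/3}(\Of)\text{ vanishing on }S_\eps^\pm .
\end{equation}
We extend solutions and data by zero to $t<0$. Testing with a nonlinear function of a solution is justified as usual: convolve the equation in time with a mollifier supported in $(0,\tau)$, test, and let $\tau\to0$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:regular}
The sequences $c_\eps^b$ and $c_\eps$ are regular.
\end{proposition}

\begin{proof}
For $c_\eps^b$ this follows from \ref{T2}. Let $M$ bound $|g_\eps|$ and $|c_\eps^b|$, and test \eqref{eq:T} with $\psi=(c_\eps-M(1+t))^+$. The advective term vanishes by \eqref{eq:drift}, because $c_\eps\nabla\psi=\nabla(\psi^2/2+M(1+t)\psi)$. Hence
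\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi\|_\eps^2\le\int(g_\eps-M)\psi\dd\mu\le0,
\]
and $\psi=0$. The same argument for $-c_\eps$ gives $|c_\eps|\le M(1+T)$.

The bounded function $z=c_\eps-c_\eps^b$ satisfies
\[
\langle\partial_tz,\psi\rangle+D\int\nabla_\eps z\cdot\nabla_\eps\psi\dd\mu=\int\big((g_\eps-\partial_tc_\eps^b)\psi-D\nabla_\eps c_\eps^b\cdot\nabla_\eps\psi+c_\eps U\cdot h\nabla\psi\big)\dd\mu .
\]
The right-hand side is bounded in $L^2(0,T;V_\eps')$, uniformly in $\eps$. Testing with $z$ bounds $z$ in $L^2(0,T;V_\eps)$, and the equation then bounds $\partial_tz$ in $L^2(0,T;V_\eps')$. Finally,
\[
\|z(\cdot+\tau)-z\|_{\eps,T}^2=\int_0^\tau\!\int_0^{T-\tau}\langle\partial_tz(t+s),z(t+\tau)-z(t)\rangle\dd t\dd s\le C\tau .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:shift}
The velocity $U$ is horizontally equicontinuous.
\end{proposition}

\begin{proof}
Let $\eta\in C_c^\infty(\Sigma)$ satisfy $0\le\eta\le1$ and $\eta=1$ near $\Sigma'$. For small $|\eps l|$, the differences $\Delta_lU$, $\Delta_lP$, $\Delta_lF$ satisfy \eqref{eq:W} with the test function $\eta\Delta_lU$. Its divergence is $\nabla\eta\cdot\Delta_lU$. By Proposition \ref{prop:stokes},
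\[
\eps^2\iint\eta\,|\nabla\Delta_lU|^2\dd\mu\dd t\le C\|\eta\Delta_lF\|_{\eps,T}+C(\eps+h)\|\nabla\eta\|_\infty .
\]
Now apply the Poincar\'e inequality on the cells above $\Sigma'$ and use \ref{T3}.
\end{proof}

\subsection{Passage to the two-scale limit}

The next lemma will be applied to $c_\eps$ and to $c_\eps^2$.

\begin{lemma}\label{lem:limit}
Let $v_\eps\toa v_0$ be regular and let $s_\eps$ be bounded in $L^1(\mathrm d\mu\,\mathrm dt)$. Suppose that
\begin{equation}\label{eq:gen}
\iint\big(-v_\eps\partial_t\psi+D\nabla_\eps v_\eps\cdot\nabla_\eps\psi-v_\eps U\cdot h\nabla\psi\big)\dd\mu\dd t=\iint s_\eps\psi\dd\mu\dd t
\end{equation}
for all $\psi=\phi^\eps\chi(x/\eps)$ with $\phi\in\cD$ and $\chi\in X\cap L^\infty$. Then
\[
\iint s_\eps\phi^\eps\dd\mu\dd t\to\cL(v_0,\phi)\qquad\text{for all }\phi\in\cD .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:product} and Proposition \ref{prop:shift}, $v_\eps U\toa v_0u_0$. Pass to a subsequence with $\nabla_\eps v_\eps\toa\xi$. We first show that $\xi\in G^\perp$ almost everywhere. By truncation, bounded functions are dense in $X$ and in $X_0$.

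Take $\psi=\delta\phi^\eps\chi(x/\eps)$ with bounded $\chi$, where $\chi\in X$ in case \ref{D1} and $\chi\in X_0$ in case \ref{D2}. Then $\psi$ and $\partial_t\psi$ tend to zero uniformly, while $\T\nabla_\eps\psi$ and $\T(h\nabla\psi)$ both tend to $\phi\nabla\chi$ in $L^2$. Hence $\int_{Y_f}(D\xi-v_0u_0)\cdot\nabla\chi=0$. Since $u_0\perp\nabla X$, we get $\xi\perp\nabla\chi$. In case \ref{D2}, take also $\psi=\eps\phi^\eps\chi(x/\eps)$ with bounded $\chi\in X$. Then $\T\nabla_\eps\psi\to\phi\nabla_{\oy}\chi$ and $\T(h\nabla\psi)\to0$, so $\xi\perp\nabla_{\oy}\chi$. Thus $\xi\in G^\perp$.

Now take $\psi=\phi^\eps$. The limit of $\T\nabla_\eps\phi^\eps$ is $\partial_n\phi\,e_n$ in case \ref{D1} and $\nabla\phi$ in case \ref{D2}. In both cases it differs from $\sum_i\partial_i\phi\,\sigma_i$ by an element of $G$. By \eqref{eq:flux}, the diffusive term tends to $\int_QD^*\nabla v_0\cdot\nabla\phi$. The other two terms tend to the corresponding terms of $\cL(v_0,\phi)$. The limit does not depend on the subsequence.
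\end{proof}

\subsection{Derivation of the macroscopic model}

\begin{lemma}[Comparison]\label{lem:comparison}
If $v\in L^2(0,T;\V_0)$ and $\cL(v,\phi)\le0$ for all $0\le\phi\in\cD$, then $v\le0$.
\end{lemma}

\begin{proof}
Write the advective term as $\int_Qb\phi$ with $b=\bar u^n\partial_nv\in L^1(Q)$. Let the index $\tau$ denote convolution in time as above. For $0<t<T$,
\[
\int_\Omega\big(|Y_f|\,\partial_tv_\tau\,\phi+D^*\nabla v_\tau\cdot\nabla\phi+b_\tau\phi\big)\le0 .
\]
By cut-off in $x_n$ and mollification, this holds for all bounded nonnegative $\phi\in\V_0$. Take $\phi=\beta(v_\tau)$ with $\beta(s)=\min\{s^+,1\}$, and put $\Psi(s)=\int_0^s\beta$. The diffusive term is nonnegative and $v_\tau(0)=0$. Integrating in time and letting $\tau\to0$, we get for almost every $t$
\[
|Y_f|\int_\Omega\Psi(v(t))\le-\int_0^t\!\int_\Omega\bar u^n\,\partial_n\Psi(v)=0,
\]
because $\bar u^n$ does not depend on $x_n$ and $v=0$ on $S^\pm$. Hence $v\le0$.
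\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fast} and \ref{thm:slow}]
The sequences $c_\eps$ and $c_\eps^2$ are regular. Along a subsequence, $c_\eps\toa c_0$, $c_\eps^2\toa q$ and $\nabla_\eps c_\eps\toa\xi$. By Lemma \ref{lem:gradient}, the bounded functions $c_0$, $q$ and $c_0^b$ lie in $L^2(0,T;\V)$.

\emph{The limit equation.} The sequence $c_\eps$ satisfies \eqref{eq:gen} with $s_\eps=g_\eps$. Lemma \ref{lem:limit} gives
\begin{equation}\label{eq:c0}
\cL(c_0,\phi)=\int_Q\bar g_0\phi\qquad\text{for all }\phi\in\cD .
\end{equation}
Lemma \ref{lem:gradient}, applied to $c_\eps-c_\eps^b$, gives $c_0-c_0^b\in L^2(0,T;\V_0)$. So $c_0$ is a weak solution of \eqref{eq:macro}. It is unique by Lemma \ref{lem:comparison}.

\emph{Strong convergence.} Test \eqref{eq:T} with $2c_\eps\psi$, where $\psi$ is as in Lemma \ref{lem:limit}. Since $2c_\eps\nabla(c_\eps\psi)=\nabla(c_\eps^2\psi)+c_\eps^2\nabla\psi$, it follows from \eqref{eq:drift} that $c_\eps^2$ satisfies \eqref{eq:gen} with
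\[
s_\eps=2g_\eps c_\eps-2D|\nabla_\eps c_\eps|^2 .
\]
This is bounded in $L^1$, and $g_\eps c_\eps\toa g_0c_0$ by Lemma \ref{lem:product}. Let $0\le\phi\in\cD$. Lemma \ref{lem:limit}, weak lower semicontinuity and \eqref{eq:flux} give
\[
\cL(q,\phi)\le2\int_Q\phi\Big(\bar g_0c_0-D\int_{Y_f}|\xi|^2\Big)\le2\int_Q\phi\,\big(\bar g_0c_0-D^*\nabla c_0\cdot\nabla c_0\big)=\cL(c_0^2,\phi).
\]
The last equality is the same computation for the limit problem: test \eqref{eq:c0} with $2c_0\phi$ and use $\int_\Omega\bar u^n\partial_n(c_0^2\phi)=0$.

To check the boundary values, note that $(c_\eps^b)^2\toa(c_0^b)^2$ by Lemma \ref{lem:product}. Lemma \ref{lem:gradient}, applied to $c_\eps^2-(c_\eps^b)^2$, shows that $q=(c_0^b)^2=c_0^2$ on $S^\pm$. Lemma \ref{lem:comparison} now applies to $q-c_0^2$ and gives $q\le c_0^2$. Therefore
\[
\lim_{\eps\to0}\|c_\eps\|_{\eps,T}^2=|Y_f|\int_Qq\le\|c_0\|^2_{L^2(Q\times Y_f)},
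\]
and $c_\eps\stoa c_0$. By uniqueness the whole sequence converges. The last assertion of Theorem \ref{thm:fast} concerns only $D^*$ and is proved in Section \ref{sec:sections}.
\end{proof}

\begin{remark}
In \cite{GR} the convergence is stated for an extension of $c_\eps$ to $\Omega_\eps$ that preserves the bound on $h\nabla c_\eps$. By the Poincar\'e inequality on $Y$, the unfolding of any such extension differs from the mean of $\T c_\eps$ over $Y_f$ by $O(\delta)$ in $L^2(Q\times Y)$. So it too converges strongly to $c_0$.
\end{remark}

\subsection{The role of horizontal sections}\label{sec:sections}

We relate \eqref{eq:Dstar} to the matrix of \cite{GR} in case \ref{D2}. For horizontal vectors $p$, the definition gives
\[
D^*p\cdot p=D\inf_{\chi\in X}\int_{Y_f}|p+\nabla_{\oy}\chi|^2,\qquad D^*_{nn}=D\min_{\chi\in X_0}\int_{Y_f}|1+\partial_n\chi|^2 .
\]
The first formula is the variational form of the horizontal cell problem in \cite{GR}.

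\medskip
\noindent\textbf{Connected sections.} Suppose that one section of $E$ is connected. This holds, for instance, if $\overline{Y_s}\subset Y$, and for the cylindrical inclusions of \cite{GR}. For each $i<n$, the set $E$ then contains a horizontal polygonal path from some point $y$ to $y+e_i$, and all small translates of this path. The integral of $p+\nabla_{\oy}\chi$ along these paths is $p_i$. Averaging over the translates gives $|p_i|\le C\|p+\nabla_{\oy}\chi\|_{L^2(Y_f)}$. Hence $D^*$ is positive definite, which completes the proof of Theorem \ref{thm:fast}.

If almost all sections are connected, functions in $X_0$ depend only on $y_n$. Since $E$ has interior points at every height, $X_0=H^1_\per(0,1)$. The second formula is then the one-dimensional cell problem of \cite{GR}, namely $(A(1+\chi_n'))'=0$, where $A(s)$ is the area of $Y_f\cap\{y_n=s\}$.

\begin{remark}
If one section is connected, \ref{T3} is not needed in case \ref{D2}. Let $v_\eps$ be regular, and integrate $\nabla_{\ox}v_\eps$ along the paths above. This shows that the mean of $\T v_\eps$ over a fixed small ball in $Y_f$ changes by $O(\eps)$ in $L^2(Q)$ under a shift by $\eps e_i$. This mean differs from $m_\eps$ by $O(\delta)$. With Lemma \ref{lem:vertical} and the bound on time shifts, the Kolmogorov--Riesz theorem makes $\T v_\eps$ relatively compact in $L^2$. Lemma \ref{lem:product} then holds without equicontinuity of $a_\eps$, which was the only use of \ref{T3}.
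\end{remark}

\noindent\textbf{Disconnected sections.} Two examples show that the correction in Remark \ref{rem:diff}(ii) is necessary.

First, let $Y_s$ be an upright cup with $\overline{Y_s}\subset Y$ and rim at height $s$. The one-dimensional minimizer satisfies $1+\chi_n'>0$. Inside the cup, replace it by $\chi_n(s)+s-y_n$. The new function lies in $X_0$ and has strictly smaller energy. So the one-dimensional cell problem overestimates $D^*_{nn}$.

Second, let $E$ be a thin neighbourhood of a connected periodic network of non-horizontal segments. In every sufficiently thin horizontal slab, the components of $E$ are bounded. There $-p\cdot y$ agrees with a horizontally periodic function, up to a constant on each component. A partition of unity in $y_n$ produces $\chi\in X$ with $\nabla_{\oy}\chi=-p$. Hence the horizontal block of $D^*$ vanishes, and \eqref{eq:macro} is a family of uncoupled equations indexed by $\ox$. If all other data vanish and $\bar g_0$ is the indicator function of half of $\Sigma$, then $c_0$ has a jump and does not lie in $L^2(0,T;H^1(\Omega))$.

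\end{document}
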